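\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}

\title{Broadcasting in Doubled Process Theories:\\ Exact Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coecke and Kissinger showed that a connectedness axiom on adjoints prevents any non-trivial quantum type from being broadcast. We strengthen their conclusion and weaken their hypothesis, and in theories with subtraction we obtain conditions that are both necessary and sufficient.

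Our main result concerns sets of states. In a finitely generated theory with subtraction, two states that can be broadcast must commute as soon as $f^\dagger f=0$ implies $f=0$. When the numbers form a field, the connectedness axiom is equivalent to the full no-broadcasting theorem: a set of states can be broadcast exactly when its members commute. Finite generation cannot be omitted, since we construct a theory that satisfies the axiom and broadcasts two non-commuting states.

For whole systems much less is needed. Given subtraction and the number $\half$, a system can be broadcast exactly when its unnormalised Bell projector dominates the identity. We also decide the question for matrices over every commutative involutive semiring.
\end{abstract}

\section{Introduction}

The no-broadcasting theorem comes in two strengths. The \emph{universal} form says that no process copies all states of a quantum system onto two marginals. The \emph{full} form, due to Barnum, Caves, Fuchs, Jozsa and Schumacher \cite{BCFJS}, says that a set of states can be copied in this way if and only if its members commute.

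Coecke and Kissinger \cite{CK} proved the universal form for every theory obtained by doubling a theory of string diagrams, under one assumption:
\begin{equation}\label{C}
\text{if $f^\dagger f$ is separable, then $f$ is separable.}\tag{C}
\end{equation}
They observed that (C) holds for linear maps and fails for relations. This leaves two questions. Is (C) needed for the universal form? And can the full form be reached at this level of generality?

We begin with the first question. In an arbitrary theory it is enough to assume (C) for left-invertible processes (Corollary~\ref{cor:weak}). Once processes can be added or subtracted, we obtain exact criteria (Theorems~\ref{thm:sums} and~\ref{thm:system}).

We then prove the main result (Theorem~\ref{thm:main}). In finitely generated theories with subtraction, broadcast states commute whenever the adjoint is \emph{definite}, meaning that $f^\dagger f=0$ forces $f=0$. Definiteness is also necessary, under a mild condition which holds for all matrix theories and whenever the numbers form a field. It follows from (C), and over a field it is equivalent to (C). So in that setting, an axiom introduced to prove the universal form has precisely the strength of the full form.

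Finally we show that some finiteness is unavoidable (Theorem~\ref{thm:counter}). The full form does not follow from string diagrams, linear algebra over a field, and (C) alone.

\paragraph{Other generalisations of no-broadcasting.} The full form has operator-algebraic proofs \cite{Lindblad,MK} and an extension to convex probabilistic theories \cite{BBLW}. These work with real probabilities and use tools such as ergodic averages. On the categorical side, Heunen and Kissinger \cite{HK} showed that commutative algebras can always be broadcast and that the converse fails for relations. Heunen and Tull \cite{HT} treated relations over regular categories, and Parzygnat \cite{Parzygnat} proved a universal form for quantum Markov categories. These categorical results concern whole systems. We know of no earlier proof of the full form for a general class of doubled theories, and of no exact condition for either form in such a class.

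\paragraph{Comparison to the Coecke--Kissinger theorem.} Corollary~\ref{cor:weak} contains that theorem in its full generality. All our other results assume additive structure, as each statement specifies. For Hilbert spaces they return the known theorems. What is new is the range of theories covered, and the determination of where the theorems stop being true.

\section{Doubled theories}

\begin{quote}
\em In these days the angel of topology and the devil of abstract algebra fight for the soul of each individual mathematical domain.\par\em\hfill --- Hermann Weyl, 1939.
\end{quote}

\subsection{Quantum processes and broadcasting}

By a \emph{theory} we mean a process theory with string diagrams and adjoints. We write diagrams as formulas, with juxtaposition for sequential composition. A \emph{number} is a process $I\to I$. Each system $A$ has a dual $A^*$, which in \cite{CK} is $A$ itself, and a cup $\eta:I\to A^*\otimes A$. We put
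\[
e=\eta\eta^\dagger,\qquad d=\eta^\dagger\eta=\tr 1_A .
\]
Thus $e$ is the unnormalised Bell projector and $d$ is the dimension of $A$. A process is \emph{separable} if it has the form $\phi\psi^\dagger$ for states $\phi,\psi$, and \emph{positive} if it has the form $f^\dagger f$. Tensor products and partial traces of positive processes are positive.

A \emph{quantum process} from $A$ to $B$ is a process $A^*\otimes A\to B^*\otimes B$ of the form
\[
X\mapsto \tr_E(VXV^\dagger),\qquad V:A\to B\otimes E .
\]
Here $X$ marks a hole in a diagram, so equality of quantum processes means equality of the diagrams with holes. The process is \emph{causal} if it preserves the trace, that is, if $V^\dagger V=1$. A \emph{quantum state} is a positive $\rho:A\to A$, and it is causal if $\tr\rho=1$.

Bending wires turns any process $A^*\otimes A\to B^*\otimes B$ into its \emph{Choi operator} on $A^*\otimes B$. The quantum processes are exactly those with a positive Choi operator, and the identity has Choi operator $e$.

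\begin{definition}
A set of quantum states of $A$ is \emph{broadcastable} if there is a causal quantum process $\Delta$ from $A$ to $A\otimes A$ such that both marginals of $\Delta(\rho)$ equal $\rho$ for every $\rho$ in the set. The system $A$ is \emph{broadcastable} if there is a quantum process $\Delta$ whose two marginals are both the identity.
\end{definition}

Number the factors of $A^*\otimes A\otimes A$ as $0,1,2$. Then $A$ is broadcastable exactly when there is a positive $J$ on this system with
\begin{equation}\label{eq:choi}
\tr_1J=e=\tr_2J .
\end{equation}

\subsection{Sums and definiteness}

A theory has \emph{sums} if it has a zero system and orthogonal direct sums $A\oplus B$. Processes can then be added and arranged in matrices, and sums of positive processes are positive. The theory has \emph{subtraction} if, in addition, every process has a negative. Its numbers then form a commutative ring with involution, and we call the theory \emph{finitely generated} if, for each $A$, the processes $A\to A$ form a finitely generated module over this ring.

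\begin{example}
For a commutative semiring $S$ with involution, the matrices over $S$ form a theory $\Mat(S)$ with sums. The adjoint is the conjugate transpose. If $S$ is a ring, the theory has subtraction and is finitely generated. The complex numbers give Hilbert spaces, and the Booleans give finite sets and relations.
\end{example}

\begin{definition}
In a theory with sums, a process $f$ is \emph{null} if $f^\dagger f=0$. The theory is \emph{definite} if every null process is zero.
\end{definition}

Bending the input of $f$ gives a state whose inner product with itself is $\tr(f^\dagger f)$. So definiteness can be tested on states. In a definite theory, stacking the $f_i$ in a column shows that
\begin{equation}\label{eq:def}
\sum_i\tr(f_i^\dagger f_i)=0\quad\Longrightarrow\quad f_i=0\text{ for all }i .
\end{equation}
Moreover, a self-adjoint nilpotent $F$ is zero, because $F^{2k}=0$ implies $F^k=0$.

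\begin{proposition}\label{prop:C}
A theory with sums that satisfies (C) is definite. The converse holds if the theory has subtraction and its numbers form a field.
\end{proposition}
\begin{proof}
Let $y:I\to Y$ be null, and let $f=1\oplus y:I\oplus I\to I\oplus Y$. Then $f^\dagger f=1\oplus0$ is separable. By (C), $f=\phi\psi^\dagger$, where $\phi$ has components $\phi_0,\phi_1$ and $\psi^\dagger$ has components $a,b$. Comparing entries gives $\phi_0a=1$, $\phi_0b=0$ and $\phi_1b=y$. Hence $b=0$, and so $y=0$.

For the converse, let $f^\dagger f=\phi\psi^\dagger$. If $\phi=0$ then $f=0$, which is separable. Otherwise $\phi^\dagger\phi$ is invertible, and we put $P=\phi\phi^\dagger/\phi^\dagger\phi$. Since $(1-P)\phi=0$, the process $f(1-P)$ is null. Thus $f=fP$, which is separable.
\end{proof}

\subsection{Category-theoretic counterpart}

A theory is a dagger compact category $\mathcal C$, and its quantum processes form $\mathrm{CPM}[\mathcal C]$. It has sums when $\mathcal C$ has finite dagger biproducts, and subtraction when $\mathcal C$ is moreover additive. Parallel composition then automatically distributes over sums.

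\subsection{References and further reading}

The framework is that of Abramsky and Coecke \cite{AC}, with Selinger's CPM construction and his form of the Choi correspondence \cite{Selinger}. Axiom (C) is from \cite{CK}. Definiteness is a standard condition on involutions; see \cite{Vicary} for its role in dagger categories. The doubled theories of $\Mat(S)$ are studied by Gogioso \cite{Gogioso}.

\section{Broadcasting a system}

\begin{quote}
\em Negative energies and probabilities should not be considered as nonsense.\par\em\hfill --- Paul Dirac, 1942.
\end{quote}

\subsection{Arbitrary theories}

A broadcasting process always produces a rather specific failure of (C).

\begin{proposition}\label{prop:m}
In any theory, if $A$ is broadcastable then there is a left-invertible process $m$ with input $A^*\otimes A$ such that $m^\dagger m=e$.
\end{proposition}
\begin{proof}
Let $V:A\to A\otimes A\otimes E$ define a broadcasting process, and let $B$ be the first output together with $E$. Let $m:A^*\otimes A\to B^*\otimes B$ be the quantum process that applies $V$ and discards the second output. Discarding $E$ after $m$ gives the first marginal, which is the identity. So $m$ has a left inverse.

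Now bend the second output of $V$ into an input. This gives $g:A\otimes A^*\to B$ with $m(X)=g(X\otimes1)g^\dagger$. The diagram $g^\dagger g$ consists of $V$ and $V^\dagger$ joined along $B$, so it is the second marginal with its legs rearranged. That marginal is a pair of plain wires. Hence $g^\dagger g=e'$, the cap followed by the cup on $A\otimes A^*$, and
\[
\tr\big(m(X)^\dagger m(Y)\big)=\tr\big((X^\dagger\otimes1)\,e'\,(Y\otimes1)\,e'\big)=\tr(X^\dagger)\tr(Y).
\]
Reading $X^\dagger$ and $Y$ as holes, this says that $m^\dagger m=\eta\eta^\dagger$.
\end{proof}

\begin{corollary}\label{cor:weak}
Suppose (C) holds for left-invertible processes. Then every broadcastable system is trivial: its identity quantum process is discarding followed by a quantum state.
\end{corollary}
\begin{proof}
The process $m$ above is separable, and hence so is the identity on $A^*\otimes A$, say $1=\phi\psi^\dagger$. Then $\eta=(\psi^\dagger\eta)\phi$ and $\eta^\dagger=(\eta^\dagger\phi)\psi^\dagger$, so $e=d\cdot1$. Tracing out $A^*$ gives $1_A=d^2\cdot1_A$. Therefore $1=d\,e$, which says that the identity quantum process is $X\mapsto\tr(X)\,d\cdot1_A$.
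\end{proof}

\begin{example}
This hypothesis is strictly weaker than (C). Take $S=\R[t]/(t^2)$ with the trivial involution. The number $t$ is null, so (C) fails in $\Mat(S)$ by Proposition~\ref{prop:C}. But if $m$ is left-invertible, then $m^\dagger m$ is invertible, being positive definite modulo $t$. So $m=m(m^\dagger m)^{-1}(m^\dagger m)$ is separable whenever $m^\dagger m$ is.
\end{example}

\subsection{Theories with sums}

For systems with an orthonormal basis we can now give an exact answer.

\begin{theorem}\label{thm:sums}
In a theory with sums, let $A=I\oplus\dots\oplus I$ have $n\ge2$ summands. The following are equivalent:
\begin{enumerate}
\item $A$ is broadcastable;
\item some system has states $x,y$ with $y^\dagger y=0$ and $x^\dagger y=1$.
\end{enumerate}
If the theory has subtraction, these hold if and only if the number $-1$ is positive.
\end{theorem}
\begin{proof}
$1\Rightarrow2$. Take $m$ from Proposition~\ref{prop:m}, with left inverse $\ell$. Let $z$ be the state of $A^*\otimes A$ obtained by bending $|1\rangle\langle2|$, so that $\eta^\dagger z=0$ and $z^\dagger z=1$. Then $y=mz$ and $x=\ell^\dagger z$ will do.

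$2\Rightarrow1$. The states $x_0=x\otimes y$ and $y_0=y\otimes x$ are both null, and $x_0^\dagger y_0=1$. So for any process $h$ from a system to itself,
\[
h+h^\dagger=(x_0\otimes1+y_0\otimes h)^\dagger(x_0\otimes1+y_0\otimes h)
\]
is positive. Identify $A^*$ with $A$ using the basis, and put
\[
h=\sum_{i<j}\big(|iij\rangle+|iji\rangle\big)\langle jjj|,\qquad J=\sum_i|iii\rangle\langle iii|+h+h^\dagger .
\]
Then $J$ is positive. Both $\tr_1h$ and $\tr_2h$ equal $\sum_{i<j}|ii\rangle\langle jj|$, so \eqref{eq:choi} holds.

Now assume subtraction. Given 2, let $q=x^\dagger x$ and $x'=x-(1+q)y$. Then $x'^\dagger x'=-2-q$, so $-1=x'^\dagger x'+1+q$ is positive. Conversely, if $-1=z^\dagger z$, take $y=(1,z)$ and $x=(1,0)$.
\end{proof}

\begin{example}
Over a commutative ring with involution, the qubit is broadcastable exactly when $-1$ is a sum of elements $\bar ss$. This happens for all finite fields, for the $p$-adic numbers, and for the split-complex numbers. Over the Boolean and tropical semirings every null state is zero, so no system with at least two basis states is broadcastable.
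\end{example}

\subsection{Theories with subtraction}

With subtraction we can treat every system, whether or not it has a basis, and whatever its dimension. Let $e_1$ and $e_2$ denote $e$ acting on factors $0,1$ and on factors $0,2$ of $A^*\otimes A\otimes A$. Yanking wires gives
\begin{equation}\label{eq:TL}
e_1e_2e_1=e_1,\qquad \tr_k(e_1e_2)=\tr_k(e_2e_1)=e\quad(k=1,2).
\end{equation}
So $J_0=\half(e_1e_2+e_2e_1)$ always satisfies \eqref{eq:choi}. It is the Choi operator of the map $X\mapsto\half\{X\otimes1,\mathrm{swap}\}$. The issue is whether $J_0$, or any other solution, is positive.

\begin{theorem}\label{thm:system}
In a theory with subtraction in which $2$ is invertible, the following are equivalent for any system $A$:
\begin{enumerate}
\item $A$ is broadcastable;
\item $e=m^\dagger m$ for some left-invertible $m$;
\item $e-1$ is positive;
\item $J_0$ is positive.
\end{enumerate}
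\end{theorem}
\begin{proof}
We have already seen $4\Rightarrow1\Rightarrow2$. Put $u=1-e_2e_1$. By \eqref{eq:TL}, $u^2=u$ and $e_1u=0$.

$3\Rightarrow4$. The process $e_1-1$ is positive, and $u^\dagger(e_1-1)u=-u^\dagger u$. Hence
\[
J_0=1-\half(u+u^\dagger)=(1-\half u)^\dagger(1-\half u)+(\half u)^\dagger(e_1-1)(\half u)
\]
is positive.

$2\Rightarrow3$. Let $\ell m=1$, and put
\[
y=(m\otimes1)u,\qquad x=(\ell^\dagger\otimes1)u^\dagger,\qquad Q=\ell\ell^\dagger\otimes1 .
\]
Then $y^\dagger y=u^\dagger e_1u=0$ and $x^\dagger y=u$, while $x^\dagger x=uQu^\dagger=x^\dagger yQu^\dagger$. It follows that $x_0=x-\half yQu^\dagger$ is null and satisfies $x_0^\dagger y=u$.

We claim that every self-adjoint diagram $h$ that contains $u$ as a box is positive. Indeed, we can write $h=a(u\otimes1)b$ for some processes $a$ and $b$. Then
\[
z=(x_0\otimes1)a^\dagger+\half(y\otimes1)b\qquad\text{satisfies}\qquad z^\dagger z=\half(h+h^\dagger)=h .
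\]
Two such diagrams on $A^*\otimes A$ are
\[
\tr_2u=d\cdot1-e,\qquad (\tr_1\tr_2u)\otimes1_A=(d^2-1)\cdot1 ,
\]
and so are their multiples by any self-adjoint number. Now
\[
e-1=-(d\cdot1-e)+\half(2-d)(d^2-1)\cdot1+\half d(d-1)^2\cdot1 .
\]
The first two terms are positive by the claim. The third is positive because $d=\eta^\dagger\eta$ and $\half=(\half)^2+(\half)^2$.
\end{proof}

\begin{corollary}
Under the same assumptions, if one system with $d(d-1)$ invertible is broadcastable, then $-1$ is positive and every system is broadcastable.
\end{corollary}
\begin{proof}
Both $\eta^\dagger(e-1)\eta=d^2-d$ and $\tr(e-1)=d-d^2$ are positive. Multiplying their product by $(d^2-d)^{-2}$ shows that $-1$ is positive. Condition 3 then holds for every system.
\end{proof}

\subsection{References and further reading}

The map with Choi operator $J_0$ is the canonical virtual broadcasting map of Parzygnat, Fullwood, Buscemi and Chiribella \cite{PFBC}, who studied it on Hilbert spaces, where it is not completely positive. Theorem~\ref{thm:system} shows that it becomes a quantum process as soon as any broadcasting process exists. The relational case of Theorem~\ref{thm:sums} follows from \cite{HK}. The no-broadcasting theorem for modal quantum theory \cite{DSW} does not conflict with our finite-field examples, because that theory is not obtained by doubling.

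\section{Broadcasting a set of states}

\begin{quote}
\em Noncommuting mixed states cannot be broadcast.\par\em\hfill --- Barnum, Caves, Fuchs, Jozsa and Schumacher, 1996.
\end{quote}

\noindent
A general theory has no eigenvectors, square roots or limits. We will need none of them. The plan is to form the quotient $X$ of one state by the sum of both, and to show that $X$ and $X^\dagger$ can each be read off from either output.

\subsection{Broadcast states commute}

We first assume that this quotient can be formed.

\begin{proposition}\label{prop:core}
In a definite theory with subtraction, let $\{\rho,\sigma\}$ be broadcastable and put $\tau=\rho+\sigma$. If $\tau=g\tau^2$ for some process $g$, then $\rho\sigma=\sigma\rho$.
\end{proposition}
\begin{proof}
\emph{The quotient.} Put $P=g\tau$. Since $\tau=\tau^2g^\dagger$, we have $P=g\tau^2g^\dagger$. So $P$ is self-adjoint, $P\tau=\tau=\tau P$, and $P^2=P$. The self-adjoint process $h=g\tau g^\dagger=gP=Pg^\dagger$ satisfies $h=PhP$ and $h\tau=P=\tau h$.

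Write $\rho=rr^\dagger$ and $\sigma=ss^\dagger$. By \eqref{eq:def}, for any process $f$ with input $A$,
\begin{equation}\label{eq:supp}
\tr(f\tau f^\dagger)=0\ \Longrightarrow\ fr=0\text{ and }fs=0\ \Longrightarrow\ fP=f\tau h=0 .
\end{equation}
Taking $f=1-P$ gives $\rho=P\rho P$. So $X=\rho h$ satisfies
\[
X=PXP,\qquad X\tau=\rho=\tau X^\dagger .
\]

\emph{Reading $X$ from the outputs.} Let the isometry $V:A\to A\otimes A\otimes E$ define the broadcasting process. For $Y:A\to A$ and $j=1,2$, let $Y_j$ be $Y$ acting on the $j$th output, and put $\Phi_j(Y)=V^\dagger Y_jV$. Broadcasting gives
\[
\tr(\Phi_j(Y)\rho)=\tr(Y\rho),\qquad \tr(\Phi_j(Y)\tau)=\tr(Y\tau).
\]
For $f=Y_jV-VY$, the second of these equations, applied to $Y^\dagger Y$, yields
\[
\tr(f\tau f^\dagger)=2\tr(Y\tau Y^\dagger)-\tr(\Phi_j(Y)\tau Y^\dagger)-\tr(\Phi_j(Y)\tau Y^\dagger)^\dagger .
\]
By \eqref{eq:supp}, therefore,
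\begin{equation}\label{eq:test}
\tr(\Phi_j(Y)\tau Y^\dagger)=\tr(Y\tau Y^\dagger)\quad\Longrightarrow\quad Y_jVP=VYP .
\end{equation}
The premise holds for $Y=X$, because $\tau X^\dagger=\rho$. Thus
\begin{equation}\label{eq:X}
X_jVP=VX .
\end{equation}
Composing with $PV^\dagger$ and taking adjoints gives $P\Phi_j(X^\dagger)P=X^\dagger$. Since $\tau X=P\tau XP$, the premise of \eqref{eq:test} holds for $Y=X^\dagger$ as well. Thus
\begin{equation}\label{eq:Xd}
X_j^\dagger VP=VX^\dagger .
\end{equation}

\emph{Using both outputs.} Processes on different outputs commute, so \eqref{eq:X} and \eqref{eq:Xd} give
\[
VXX^\dagger=X_1VX^\dagger=X_1X_2^\dagger VP=X_2^\dagger X_1VP=X_2^\dagger VX=VX^\dagger X .
\]
Hence $XX^\dagger=X^\dagger X$, and so $\tr(X^\dagger\tau X)=\tr(X^\dagger X\tau)=\tr(X^\dagger\rho)$. For $N=X-X^\dagger$ we now find
\[
\tr(N\tau N^\dagger)=\tr(X\rho)-\tr(\rho X)-\tr(X^\dagger\rho)+\tr(X^\dagger\rho)=0 .
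\]
By \eqref{eq:supp}, $N=NP=0$. Therefore $\rho=X\tau=\tau X$, and $\rho\tau=\tau X\tau=\tau\rho$.
\end{proof}

The quotient need not exist, even for matrices over the integers. But we can always arrange for it to exist without losing the commutator.

\begin{theorem}\label{thm:commute}
In a definite theory with subtraction, let $\{\rho,\sigma\}$ be broadcastable. If $\rho+\sigma$ is a root of a monic polynomial whose coefficients are numbers, then $\rho\sigma=\sigma\rho$. In particular this holds whenever the theory is finitely generated.
\end{theorem}
\begin{proof}
Let $\tau=\rho+\sigma$ and $\kappa=\rho\sigma-\sigma\rho$, and suppose $\kappa\neq0$. Then $c=\tr(\kappa^\dagger\kappa)$ is a non-zero element of the ring $K_0$ of self-adjoint numbers. By definiteness $K_0$ has no non-zero nilpotents. So it has a minimal prime $\mathfrak p$ with $c\notin\mathfrak p$, and the localisation $L=(K_0)_{\mathfrak p}$ is a field.

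Localise every module of processes at $\mathfrak p$. Both compositions are $K_0$-bilinear and the adjoint is $K_0$-linear, so we again obtain a theory with subtraction. It is definite: if $af^\dagger f=0$ with $a\in K_0\setminus\mathfrak p$, then $af$ is null, so $af=0$. In this theory $\{\rho,\sigma\}$ is still broadcastable, and $\kappa\neq0$ because $c$ is invertible.

Multiplying the given polynomial by its conjugate, we get a monic polynomial over $K_0$ that vanishes at $\tau$. Over $L$, write it as $x^k(a+xR(x))$ with $a\ne0$. Then $\tau(a+\tau R(\tau))$ is self-adjoint and nilpotent, hence zero. So $\tau=g\tau^2$ with $g=-a^{-1}R(\tau)$, and Proposition~\ref{prop:core} gives $\kappa=0$, a contradiction.

For the last sentence, apply the Cayley--Hamilton theorem to left multiplication by $\tau$ on the finitely generated module of processes $A\to A$.
\end{proof}

\begin{example}\label{ex:rel}
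Subtraction is needed here. Boolean matrices are definite. Let $\rho=|0\rangle\langle0|$, and let $\sigma$ be the $2\times2$ matrix with all entries $1$. The causal process $Y\mapsto Y_{00}\,\rho\otimes\rho+Y_{11}\,\sigma\otimes\sigma$ clones both states, yet $\rho\sigma\ne\sigma\rho$.
\end{example}

\subsection{The converses}

To see that definiteness is necessary, we need a supply of states.

\begin{definition}
A theory with sums has \emph{enough causal states} if, for every non-zero $y:I\to Y$, there are a positive number $c$ and a positive $\omega:Y\to Y$ with $c+\tr\omega=1$ and $\omega y\ne0$.
\end{definition}

This holds in $\Mat(S)$: take $c=0$ and $\omega=|j\rangle\langle j|$, where $y_j\neq0$. It also holds if the numbers form a field. Let $d$ be the dimension of $Y$. If $1+d\ne0$, take $\omega=c\cdot1_Y$ with $c=(1+d)^{-1}$, which is positive because $c=(1+d)c^2$. If $1+d=0$, take $c=2$ and $\omega=1_Y$.

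\begin{proposition}\label{prop:clone}
If a theory with sums has enough causal states and is not definite, then some causal quantum process clones two non-commuting causal states.
\end{proposition}
\begin{proof}
Let $y:I\to Y$ be null and non-zero, with $c$ and $\omega$ as above. On $A=I\oplus I\oplus Y$, put $\psi=(1,0,y)$ and
\[
\rho=\psi\psi^\dagger,\qquad \sigma=0\oplus c\oplus\omega .
\]
Let $\Pi_0$ project on the first summand and $\Pi_1$ on the other two. Then $\tr(\Pi_0\rho)=\tr(\Pi_1\sigma)=1$, whereas $\tr(\Pi_0\sigma)=0$ and $\tr(\Pi_1\rho)=y^\dagger y=0$. So the causal quantum process
\[
X\mapsto\tr(\Pi_0X)\,\rho\otimes\rho+\tr(\Pi_1X)\,\sigma\otimes\sigma
\]
clones both states. The block from the first summand to $Y$ is $\omega y\neq0$ in $\sigma\rho$, and $0$ in $\rho\sigma$.
\end{proof}

Next we broadcast commuting states without diagonalising them.

\begin{proposition}\label{prop:copy}
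In a definite, finitely generated theory with subtraction whose numbers form a field, every commuting set of quantum states is broadcastable.
\end{proposition}
\begin{proof}
Let $\mathcal B$ be the unital algebra generated by the states over the field $K_0$ of self-adjoint numbers. It is commutative, consists of self-adjoint processes, and is finite-dimensional, since the numbers have degree at most $2$ over $K_0$. We may assume $1_A\neq0$. By definiteness, the Gram--Schmidt procedure gives a basis $b_1=1,b_2,\dots,b_k$ that is orthogonal for the form $\tr(bb')$. Each $n_i=\tr(b_i^2)$ is positive and non-zero, so $n_i^{-1}=n_i\,n_i^{-2}$ is positive too. Put
\[
C=\sum_in_i^{-1}\,b_i\otimes b_i,\qquad z=\sum_in_i^{-1}b_i^2 .
\]
For $b\in\mathcal B$, expanding in the basis gives
\[
(b\otimes1)C=\sum_{i,j}\frac{\tr(bb_ib_j)}{n_in_j}\,b_j\otimes b_i=(1\otimes b)C .
\]
Hence $C^2=(1\otimes z)C$. Both partial traces of $C$ are $1$, because $\tr b_i=0$ for $i>1$.

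If $b\in\mathcal B$ and $zb=0$, then $\sum_in_i^{-1}\tr((b_ib)^2)=0$, and \eqref{eq:def} gives $b=b_1b=0$. So $z$ is invertible in $\mathcal B$, and $z^{-1}=z^{-1}zz^{-1}$ is positive. Thus
\[
\Delta(X)=C(X\otimes z^{-1})C
\]
is a quantum process. It is causal, since $\tr\Delta(X)=\tr((X\otimes1)C)=\tr X$. For $\rho\in\mathcal B$ we have $\Delta(\rho)=(\rho\otimes1)C=(1\otimes\rho)C$, and both marginals of this are $\rho$.
\end{proof}

Putting everything together, we obtain the main result.

\begin{theorem}\label{thm:main}
For a finitely generated theory with subtraction and enough causal states, the following are equivalent:
\begin{enumerate}
\item any two causal states that form a broadcastable set commute;
\item the theory is definite.
\end{enumerate}
If the numbers form a field, there are always enough causal states, and the following are also equivalent to these:
\begin{enumerate}\setcounter{enumi}{2}
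\item a set of causal states is broadcastable if and only if its members commute;
\item the connectedness axiom (C) holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:commute} gives $2\Rightarrow1$, and Proposition~\ref{prop:clone} gives $1\Rightarrow2$. Over a field, $2\Rightarrow3$ follows with Proposition~\ref{prop:copy}, $3\Rightarrow1$ is immediate, and $2\Leftrightarrow4$ is Proposition~\ref{prop:C}.
\end{proof}

So for matrices over any commutative ring with involution, broadcast states always commute if and only if $\sum_i\bar s_is_i=0$ forces every $s_i$ to vanish. Together with Theorem~\ref{thm:sums} and Example~\ref{ex:rel}, this sorts the usual examples into three kinds:
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\em matrix entries & \em qubit broadcastable & \em some non-commuting\\
 & & \em pair broadcastable\\
\hline
$\mathbb C$, $\R$, $\mathbb Q$, $\Z$, $\R[t]$ & no & no\\
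$\R[t]/(t^2)$, Booleans & no & yes\\
finite fields, $\mathbb Q_p$, split-complex & yes & yes\\
\hline
\end{tabular}
\end{center}

\subsection{References and further reading}

Reading an observable from both outputs is the idea behind Lindblad's proof \cite{Lindblad}, recently reworked by Maassen and K\"ummerer \cite{MK}. It rests on Choi's multiplicative domain \cite{Choi}, of which \eqref{eq:test} is an algebraic version. The exposition in \cite{MK} reaches the states through an ergodic limit and minimal projections; we use the quotient $X$ in their place. Equation \eqref{eq:X} is related to the equality case for maximal $f$-divergences, studied by Matsumoto \cite{Matsumoto} and by Hiai and Mosonyi \cite{HM}. The process in Proposition~\ref{prop:copy} is the usual copying process for a commutative algebra, written without spectral projections; compare \cite{HK}.

\section{Why finiteness is needed}

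\begin{quote}
\em The infinite! No other question has ever moved so profoundly the spirit of man.\par\em\hfill --- David Hilbert, 1926.
\end{quote}

\noindent
The proof of Theorem~\ref{thm:commute} divides one state by another. One might hope that a cleverer diagram would avoid this. It cannot.

\begin{theorem}\label{thm:counter}
There is a theory with subtraction, whose numbers form a field and which satisfies (C), in which two non-commuting causal states are broadcastable.
\end{theorem}

The idea is as follows. A random walk on the integers can have two stationary measures whose ratio is not constant, and these give two non-commuting `states' that are broadcast by measuring and re-preparing. Their traces need not converge, so we replace traces by formal symbols. The real work is to show that the resulting theory is definite.

\subsection{A family of random walks}

Let $Z$ be the set of triples $(c,r,\theta)$, where $c$ and $r$ are sequences of positive reals indexed by $\Z$, $\theta>0$, and
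\[
r_n-r_{n+1}=\theta/c_n\qquad\text{for all }n .
\]
Define functions on $Z$ by
\[
q_n=c_{n-1}+c_n,\qquad p_n=r_nq_n,\qquad a_n=c_n/q_n .
\]
Consider the walk that steps right from $n$ with probability $a_n$, and left otherwise. Both $q$ and $p$ are stationary for it:
\begin{equation}\label{eq:stat}
\begin{aligned}
a_{n-1}q_{n-1}+(1-a_{n+1})q_{n+1}&=c_{n-1}+c_n=q_n,\\
a_{n-1}p_{n-1}+(1-a_{n+1})p_{n+1}&=(c_{n-1}r_n+\theta)+(c_nr_n-\theta)=p_n .
\end{aligned}
\end{equation}
Let $\tilde Z$ consist of the points of $Z$ together with arbitrary choices of real square roots
\[
\alpha_n^2=1-a_n,\qquad\beta_n^2=a_n,\qquad u_n^2=p_n,\qquad v_n^2=q_n .
\]
Let $F$ be the unital real algebra of functions on $\tilde Z$ generated by these roots. Let $T$ be the shift, so that $\alpha_n\circ T=\alpha_{n+1}$, and so on.

The ratio $r_0$ decreases under $T$. The next lemma says that nothing in $F$ is monotone in this way, unless it is invariant.

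\begin{lemma}\label{lem:lyap}
If $W\in F$ and $f=W\circ T-W$ is non-negative on $\tilde Z$, then $f=0$.
\end{lemma}
\begin{proof}
Suppose $f\ne0$. Averaging over the signs of the roots commutes with $T$, and keeps $f$ non-negative and non-zero. So we may assume that $W$ is a polynomial in the $a_n,p_n,q_n$.

For $\lambda,\mu>0$, the scaling $(c,r,\theta)\mapsto(\lambda c,\mu r,\lambda\mu\theta)$ preserves $Z$ and commutes with $T$. Under it, $a_n$, $q_n$ and $p_n$ have bidegrees $(0,0)$, $(1,0)$ and $(1,1)$. Every monomial therefore has bidegree $(i,j)$ with $i\ge j\ge0$. Letting $\lambda\to0$ and then $\mu\to0$ shows that the lexicographically lowest non-zero component of $f$ is non-negative. So we may assume that $f$ and $W$ both have a single bidegree $(i,j)$.

Each $r_n$ is linear in $r_0$ and $\theta$. Hence
\[
W=\sum_{k=0}^j\theta^kr_0^{\,j-k}\,W_k(c),
\]
where $W_k$ is a rational function of finitely many $c_n$, defined for all positive values and homogeneous of degree $i-k$. Let $k$ be least with $W_k\neq0$. As $r_0\circ T=r_0-\theta/c_0$, we get
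\[
f=\theta^kr_0^{\,j-k}(W_k\circ T-W_k)+O(\theta^{k+1}).
\]
Any positive values of finitely many $c_n$ extend to a sequence with $\sum_{n\ge0}1/c_n<\infty$. This sequence gives a point of $Z$ with $r_0=1$ for every small $\theta>0$. Therefore $W_k\circ T\ge W_k$ for all positive $c$.

The same finitely many values also extend to a periodic sequence. Summing over a period shows that $W_k\circ T=W_k$. A shift-invariant function of finitely many coordinates is constant, so $W_k$ has degree $0$. This means $k=i$, and $k\le j\le i$ then forces $k=j$. So $W$ is a constant multiple of $\theta^j$, and $f=0$, a contradiction.
\end{proof}

\subsection{Category-theoretic counterpart}

We now turn these walks into a dagger compact category. Let $b$ be a non-empty finite set of legs. A \emph{local tensor} on $b$ is a real function $w(z,\mathbf n)$ of $z\in\tilde Z$ and $\mathbf n\in\Z^b$ such that:
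\begin{itemize}
\item $w(\cdot,\mathbf n)\in F$ for every $\mathbf n$;
\item $w(Tz,\mathbf n)=w(z,\mathbf n+\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$;
\item $w(z,\mathbf n)=0$ whenever two entries of $\mathbf n$ differ by more than some bound depending only on $w$.
\end{itemize}
These form a real vector space $L(b)$. For no legs we take
\[
L_0=F/\{W\circ T-W: W\in F\},
\]
and write $[f]$ for the class of $f$.

A connected network of local tensors is contracted by multiplying them and summing over the indices on the internal wires. If there is a free leg, the sum is finite and is again a local tensor. If there is none, we fix the index on one wire to be $0$, sum over the others, and take the class in $L_0$. Fixing a different wire shifts each term by a power of $T$, so the class does not depend on this choice. Contracting in stages gives the same result, as one sees by fixing a wire that is contracted in the last stage.

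Let $K$ be the field of fractions of the symmetric algebra $\operatorname{Sym}L_0$, with the trivial involution. Take a single self-dual system $A$, and let the processes $A^{\otimes k}\to A^{\otimes l}$ be
\[
K\otimes_\R\bigoplus_\pi\bigotimes_{b\in\pi}L(b),
\]
where $\pi$ runs over the set partitions of the $k+l$ legs. Parallel composition is juxtaposition. For sequential composition, we connect the legs and contract each connected component, with every closed component contributing a factor in $L_0\subset K$. Plain wires, cups and caps are the two-leg tensor $\delta_{mn}$, and the adjoint exchanges inputs with outputs. Since contraction can be done in stages, the value of a diagram depends only on its connectivity. So this is a dagger compact category.

Adjoining formal direct sums, with matrices as processes, gives a theory $\mathcal W$. It has subtraction, and its numbers are the field $K$.

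\begin{proposition}\label{prop:W}
The theory $\mathcal W$ is definite.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_s$ be states of tensor powers of $A$ with $\sum_ix_i^\dagger x_i=0$. We must show that each $x_i$ is zero. Clearing denominators, we may assume that their coefficients lie in $\operatorname{Sym}L_0$. Choose finite-dimensional spaces $U_{i,b}\subseteq L(b)$ that contain all the local tensors in $x_i$. Choose a finite-dimensional $M\subseteq L_0$ such that all coefficients lie in $\operatorname{Sym}M$, and all closed components formed by pairing tensors from the spaces $U_{i,b}$ lie in $M$.

Contracting a non-zero local tensor $w$ with itself along all legs gives
\[
\langle w,w\rangle=\Big[\sum_{\mathbf n:\,n_1=0}w(\cdot,\mathbf n)^2\Big],
\]
the class of a non-zero, non-negative function. By Lemma~\ref{lem:lyap}, no convex combination of such classes vanishes. Let $w$ range over the unit spheres of the $U_{i,b}$, for any choice of norms. The convex hull of the $\langle w,w\rangle$ is then a compact subset of $M$ that misses $0$. By the separating hyperplane theorem, some linear functional $\mu$ on $M$ makes $\mu\langle\cdot,\cdot\rangle$ positive definite on every $U_{i,b}$. Call such functionals \emph{good}. They form a non-empty open set.

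Fix a good $\mu$, and evaluate the elements of $\operatorname{Sym}M$ at $t\mu$, for real $t>0$. For each $i$, the inner product becomes a real form on $\bigoplus_\pi\bigotimes_{b\in\pi}U_{i,b}$. Its block for partitions $\pi,\pi'$ is proportional to $t^{|\pi\vee\pi'|}$, since there is one closed component for each block of the join $\pi\vee\pi'$. The diagonal blocks are $t^{|\pi|}$ times tensor products of positive definite forms. For $\pi\ne\pi'$ we have
\[
|\pi\vee\pi'|<\half(|\pi|+|\pi'|).
\]
Rescale the summand for $\pi$ by $t^{-|\pi|/2}$. As $t\to\infty$ the form then converges to a positive definite one, so it is positive definite for all large $t$.

It follows that the coefficients of every $x_i$ vanish at $t\mu$ for all large $t$. They are polynomials, so they vanish at $\mu$. This holds for an open set of $\mu$, so they are zero.
\end{proof}

\subsection{Broadcasting two non-commuting states}

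\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Propositions~\ref{prop:W} and~\ref{prop:C}, the theory $\mathcal W$ satisfies (C). Put
\[
|\psi_n\rangle=\alpha_n|n-1\rangle+\beta_n|n+1\rangle ,
\]
and define local tensors
\[
V=\sum_n\big(|\psi_n\rangle\otimes|\psi_n\rangle\otimes|n\rangle\big)\langle n|,\qquad
\rho=\sum_np_n|\psi_n\rangle\langle\psi_n|,\qquad
\sigma=\sum_nq_n|\psi_n\rangle\langle\psi_n| .
\]
Connected diagrams with a free leg are computed by ordinary index sums, and we use this without further comment.

We have $\rho=RR^\dagger$ for $R=\sum_nu_n|\psi_n\rangle\langle n|$, so $\rho$ is positive. Using $v_n$ instead, so is $\sigma$. Since $\alpha_n^2+\beta_n^2=1$, the process $V$ is an isometry. Discard its third output. Both marginals of the resulting causal process are
\[
X\mapsto\sum_n\langle n|X|n\rangle\,|\psi_n\rangle\langle\psi_n| .
\]
By \eqref{eq:stat}, $\langle n|\rho|n\rangle=p_n$ and $\langle n|\sigma|n\rangle=q_n$. So $\rho$ and $\sigma$ are both broadcast. However,
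\[
\langle0|\rho\sigma-\sigma\rho|4\rangle=\alpha_1\beta_1\alpha_3\beta_3\,(p_1q_3-q_1p_3)=\alpha_1\beta_1\alpha_3\beta_3\,q_1q_3\,(r_1-r_3)\neq0 .
\]

It remains to normalise. The positive numbers $\tr\rho=[p_0]$ and $\tr\sigma=[q_0]$ are non-zero by Lemma~\ref{lem:lyap}, so they have positive inverses in $K$. Thus $\rho/\tr\rho$ and $\sigma/\tr\sigma$ are causal states that are broadcast and do not commute.
\end{proof}

\subsection{References and further reading}

The construction of $\mathcal W$ is modelled on Deligne's partition categories \cite{Deligne}, and on their versions with labelled blocks due to Knop \cite{Knop} and Mori \cite{Mori}. The separation step is the usual duality between sums of squares and positive functionals. Describing a walk by conductances $c_n$ and a current $\theta$ is the classical electrical analogy \cite{DS}. We have not seen these ingredients applied to broadcasting before.

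\section{What comes next}

The two forms of no-broadcasting depend on different things. For systems with a basis, in theories with subtraction, the universal form needs only that $-1$ is not positive. The full form needs definiteness, together with some finiteness.

Three questions remain. For theories without sums we have a necessary condition for broadcasting, but no exact one. For theories with sums but no subtraction, we do not know whether (C) and a suitable finiteness condition force broadcast states to commute; Example~\ref{ex:rel} shows only that definiteness does not. Finally, it would be good to find a purely diagrammatic condition that separates the theories of Theorem~\ref{thm:commute} from theories such as $\mathcal W$.

\end{document}
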